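# Exact light cones of excitonic states in two-component Bose and Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a localized exciton spreads in the repulsive Yang–Gaudin Fermi and Bose gases with one flipped spin. This problem has so far been treated numerically, for up to $N=1000$ particles. We prove that the minority particle moves as a single quantum particle on the spin-excitation band, blurred by a Gaussian whose variance is an explicit multiple of $\log N$. The error bound is uniform in time and in $N$, holds at every repulsion, and remains uniform as the repulsion tends to infinity. It yields the exact ballistic profile, the scaling function of the strong-coupling collapse, and an Airy law for the front. The Fermi gas has exactly one light cone at every coupling. The two cones seen in the Bose gas have velocities that differ by exactly $4\pi/L$. They merge in the thermodynamic limit, and are resolved only when the coupling $\gamma$ is at least of order $N^{1/3}$.

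## 1. Introduction

Integrable models are among the few interacting systems whose motion far from equilibrium can be followed exactly. Even there, the expansion in eigenstates must usually be summed by computer, and it can then be hard to tell which features belong to the infinite system. This is especially true of models solved by the nested Bethe ansatz. The simplest is the Yang–Gaudin gas [1,2] of $N$ two-component particles on a ring of length $L$,

$$H=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .$$

Robinson, Caux and Konik [3] adapted the dark-soliton states of Sato *et al.* [4] to this model. They superposed $O(N)$ eigenstates with one flipped spin to form a localized exciton, and evolved it numerically. At strong coupling they found a light cone that approximately collapses when time is divided by $\gamma=cL/N$. In the Bose gas they found a second, slower cone, still present at $N=500$, which they traced to a roton-like minimum of the dispersion.

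Robinson and Konik [5] showed that the gap of this minimum closes as $1/L$, but did not compute the resulting dynamics. Related wave packets in the one-component gas have been studied in Refs. [6–8]. Those works give numerical results, closed forms at infinite repulsion, and a conjectured weak-coupling description by an average over classical solitons. For fermions, Gamayun and Lychkovskiy [9] obtained the distribution of polaron momenta after a kick. We know of no derivation of the exciton's density profile at large $N$, for either statistics.

Here we give one. The obstacle is that the matrix elements of the minority density are $N$-dimensional determinants [10], which vanish as $N\to\infty$ through an orthogonality catastrophe [11]. We find their large-$N$ form, with errors uniform in the coupling and across the whole band. This reduces the many-body evolution to a one-body problem, which we then solve.

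Section 2 sets up the Bethe ansatz and Sec. 3 defines the initial state. Section 4 contains the reduction. Section 5 derives the light cone, its front and the fate of the second cone. We conclude in Sec. 6. The longer proofs are in the appendices.

## 2. Bethe ansatz solution with one flipped spin

We take $N$ even and choose the unit of length so that $L=N$. Then $c=\gamma$, $k_F=\pi$ and the Fermi time is $t_F=\pi^{-2}$. Throughout, $\gamma\ge\gamma_0$ for an arbitrary fixed $\gamma_0>0$, $N$ is large, and $P$ lies in a fixed bounded interval. Constants $C$ and $O(\cdot)$ are independent of $N$, $\gamma$ and $t$. We set $(\eta,\sigma)=(0,1)$ for fermions and $(1,-1)$ for bosons.

### 2.1 Logarithmic Bethe ansatz equations

A state is labelled by quasi-momenta $k_1<\dots<k_N$ and a spin rapidity $\lambda$. It has momentum $P=\sum k_j$ and energy $E=\sum k_j^2$. To make $\lambda=\infty$ an ordinary point, write $\lambda=-\sigma(c/2)\cot\theta$ and

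$$\omega_\theta(k)=e^{i\theta}+\frac{2\sigma k}{c}\sin\theta,\qquad \bar\omega_\theta(k)=e^{-i\theta}+\frac{2\sigma k}{c}\sin\theta,$$

$$s_\theta(k)=\frac{k-\lambda+i\sigma c/2}{k-\lambda-i\sigma c/2}=\frac{\omega_\theta(k)}{\bar\omega_\theta(k)}=e^{2i\delta_\theta(k)},$$

with $\delta_\theta$ continuous and $\delta_\theta(0)=\theta$. For a Fermi sea of quantum numbers, the Bethe equations [2] are

$$Z_\theta(k_j)=j-\frac{N+2-\eta}{2},\qquad 2\pi Z_\theta(u)=uL+2\eta\sum_m\arctan\frac{u-k_m}{c}-2\delta_\theta(u),\tag{1}$$

together with $P\in2\pi\mathbb Z/L$. Equation (1) has a unique real solution for every real $\theta$, and $P$ increases with $\theta$ (Appendix A). Hence $E(P)$ and $v_N(P)=dE/dP$ are defined for continuous $P$.

### 2.2 Wave functions

Let $x_0$ be the minority coordinate and $y_a=x_a-x_0 \bmod L$. The eigenfunction is $e^{iPx_0}\psi_\theta(y_1,\dots,y_{N-1})$. For fermions [1,12],

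$$\psi_\theta=\sum_j\frac{(-1)^j}{\bar\omega_\theta(k_j)}\det\big[e^{ik_my_a}\big]_{m\ne j}.\tag{2}$$

For bosons, put $f(u,v)=1+ic/(u-v)$. In the sector $y_1<y_2<\cdots$,

$$\psi_\theta=\sum_j\frac{\prod_{m\ne j}f(k_j,k_m)}{\bar\omega_\theta(k_j)}\,\chi_{k\setminus k_j},\qquad \chi_u=\sum_{\pi\in S_{N-1}}\prod_{a<b}f(u_{\pi a},u_{\pi b})\,e^{i\sum_a u_{\pi a}y_a}.\tag{3}$$

To check the contact condition at the minority particle in (3), group the terms with a pair $u,v$ on $x_0$ and its neighbour $x_1$, and use (1) to carry $x_1$ round the ring. Up to a common factor, the value at $x_1=x_0\pm0$ is $u+v-2\lambda$. Applying $\partial_1-\partial_0$ gives $i(u-v)^2+ic^2\pm c(u+v-2\lambda)$, which has the required jump.

### 2.3 Properties of the spin excitations

Besides the velocity we need a measure of how fast the two Fermi edges move with $P$:

$$g_N(P)=\sum_{j\in\{1,N\}}\Big(Z_\theta'(k_j)\frac{dk_j}{dP}\Big)^2 .$$

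Let $K(u)=2c/(u^2+c^2)$. Let $k_0$ be the Fermi rapidity, which is $\pi$ for fermions and that of the Lieb–Liniger ground state for bosons. Define $\Gamma$ by

$$\Gamma(k)-\frac{\eta}{2\pi}\int_{-k_0}^{k_0}K(k-u)\Gamma(u)\,du=\frac1{\pi\,\omega_\theta(k)\bar\omega_\theta(k)}.\tag{4}$$

**Lemma 1.**

(a) The velocity $v_N$ is odd and satisfies $v_N(P+2\pi)=v_N(P)+4\pi/L$. The function $g_N$ is even and $2\pi$-periodic, has bounded derivatives, and obeys $C^{-1}\le g_N\le C$.

(b) With $A=4\pi^2/(3\gamma)$,
$$v_N(P)=2P/N+A\sin P+O(\gamma^{-2}+\gamma^{-1}N^{-2}).$$
The same bound holds for each $P$-derivative of the error.

(c) At fixed $\gamma$, $v_N\to v$ and $g_N\to g$ with all derivatives. The limit $v$ is analytic, periodic and nonconstant. With all integrals over $[-k_0,k_0]$,
$$\frac{dP}{d\theta}=\int\Gamma,\qquad P|_{\theta=0}=(\eta-1)\pi,\qquad v=\frac{2\int k\Gamma}{\int\Gamma},\qquad g=\frac{\Gamma(k_0)^2+\Gamma(-k_0)^2}{(\int\Gamma)^2}.$$

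(d) For fermions at any $\gamma$, $v$ has exactly one critical point in $[0,\pi]$. It is an interior, nondegenerate maximum.

The Galilean periodicity in (a), the strong-coupling band in (b) and the formula for $v$ are known [1,9,13]. We prove the lemma in Appendix A because we need its uniform error bounds.

## 3. The initial state

The quantum numbers used in Ref. [3] correspond to $0<\theta<\pi$ for fermions and to $0<|\theta|<\pi$ for bosons. The momenta therefore fill the set

$$\mathcal B=\{P\in2\pi\mathbb Z/L:\ |P|<P_m\},\qquad P_m=(1+\eta)\pi,$$

with $P=0$ omitted for bosons.

A superposition also requires a choice of phases, which Ref. [3] does not spell out. Equations (1)–(3) give $\overline{\psi_\theta(L-y)}=e^{-iPL}\psi_\theta(y)$. Thus $\varphi_P=e^{-iPL/2}\psi_\theta/\|\psi_\theta\|$ is continuous in $P$ and invariant under reflection combined with complex conjugation. The overlaps

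$$\mathcal O(\tilde P,P)=\langle\varphi_{\tilde P}|\varphi_P\rangle$$

are consequently real and symmetric. We take $|P\rangle=L^{-1/2}e^{iPx_0}\varphi_P$ and define the exciton as

$$|\Psi\rangle=|\mathcal B|^{-1/2}\sum_{P\in\mathcal B}|P\rangle .\tag{5}$$

It is centred at $x=0$. Dropping the factor $e^{-iPL/2}$ moves it to $x=L/2$, where it appears in Ref. [3].

## 4. Computing the time-evolution of the density

Consider any normalized state $\sum_{P\in\mathcal B}a_P|P\rangle$. For $q\in2\pi\mathbb Z/L$, the Fourier coefficients of the minority density are

$$\Phi(q,t)=\int e^{iqx}\rho_\downarrow(x,t)\,dx=\sum_P\bar a_{P+q}a_P\,e^{it[E(P+q)-E(P)]}\,\mathcal O(P+q,P).\tag{6}$$

All many-body effects beyond the dispersion are contained in $\mathcal O$.

**Proposition 1.** There is $q_0>0$, depending only on $\gamma_0$, such that for both gases, $|P|\le2\pi$ and $|q|\le q_0$,

$$\mathcal O\big(P+\tfrac q2,P-\tfrac q2\big)=\exp\Big[-\tfrac12g_N(P)\,q^2\log N+O(q^2+q^4\log N)\Big].$$

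The proof occupies Appendices B and C. For fermions, the exponent agrees with the threshold exponent of Ref. [9]. Our main result follows.

**Theorem 1.** For both gases, all amplitudes $a_P$, all $t$ and all $q\in2\pi\mathbb Z/L$,

$$\Big|\Phi(q,t)-\sum_P\bar a_{P+q}a_P\,e^{it[E(P+q)-E(P)]}\,e^{-\frac12g_N(P+q/2)\,q^2\log N}\Big|\le Cq^2 .\tag{7}$$

*Proof.* Decrease $q_0$ until the $q^4\log N$ error in Proposition 1 is at most half the leading term. For $|q|\le q_0$, the overlap then differs from the Gaussian by at most
$$Cq^2(1+q^2\log N)\,e^{-q^2\log N/C}\le C'q^2.$$
For $|q|>q_0$ both lie in $[-1,1]$, so the same bound holds with a larger constant. Insert this into (6) and use $\sum_P|a_{P+q}a_P|\le1$. ∎

Without the Gaussian, the sum in (7) describes one particle with dispersion $E(P)$. The Gaussian blurs its position by $(g_N\log N)^{1/2}$. The error does not grow with time.

## 5. Non-equilibrium dynamics

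We now specialize to the exciton (5) and to $t\ge0$. Let $X\in[-L/2,L/2)$ be the position of the minority particle. By Lemma 1(b), $T=(\gamma^{-1}+N^{-1})t$ bounds the distance travelled, up to a constant.

### 5.1 Light cone spreading and scaling collapse

Let $P$ be uniform on $(-P_m,P_m)$, and let $\nu$ be an independent standard normal variable. Put

$$Y_t=v_N(P)\,t+\sqrt{g_N(P)\log N}\;\nu .$$

**Theorem 2.** For both gases,

$$\big|\Phi(q,t)-\mathbb E\,e^{iqY_t}\big|\le C\big(|q|+|q|T/N+|q|^3T\big).\tag{8}$$

As $N\to\infty$ with $T/N\to0$, the following limits hold in distribution.

(i) If $\gamma$ is fixed and $t\gg\sqrt{\log N}$, then $X/t\to v(P)$.

(ii) If $\gamma$ is fixed and $t\ll\sqrt{\log N}$, then $X/\sqrt{\log N}\to\sqrt{g(P)}\,\nu$.

(iii) If $\gamma\to\infty$, $3\gamma/(2\pi^2N)\to\beta<\infty$ and $At\gg\sqrt{\log N}$, then $X/(At)\to\sin P+\beta P$.

*Proof.* For (8) we may assume $2\pi/L\le|q|\le1$. Label the terms of (7) by their midpoint momentum. Lemma 1(b) gives
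$$E(P+q/2)-E(P-q/2)=qv_N(P)+O(|q|^3/\gamma).$$
The terms missing at the ends of the band and at $P=0$ have total weight $O(|q|)$. The summand has $P$-derivative $O(1+|q|T)$, so replacing the sum by an integral costs $O((1+|q|T)/N)$. This proves (8).

For the limits, let $\ell$ be $t$, $\sqrt{\log N}$ or $At$, respectively. Then $1\ll\ell\ll L$ and $T=O(\ell)$. Take a Schwartz function $h(\zeta)=\int\hat h(\kappa)e^{i\kappa\zeta}d\kappa/2\pi$ with $\hat h$ compactly supported. Poisson summation gives

$$\sum_{m\in\mathbb Z}h\Big(\frac{x+mL}{\ell}\Big)=\frac\ell L\sum_q\hat h(q\ell)\,e^{iqx}.\tag{9}$$

By (8), the expectations of (9) at $x=X$ and at $x=Y_t$ differ by $o(1)$. The terms with $m\ne0$ are negligible. Such $h$ are dense among continuous functions vanishing at infinity, so $X/\ell$ has the same limit as $Y_t/\ell$. Lemma 1 identifies this limit. ∎

Part (i) gives the exact light cone $|x|\le t\max v$ at every coupling. In the weak sense, the density inside it is

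$$\rho_\downarrow(x,t)\simeq\frac1{2\pi t}\sum_{|P|<\pi:\ v(P)=x/t}\frac1{|v'(P)|}.\tag{10}$$

Since $v$ is periodic, the second Brillouin zone of the Bose exciton just repeats the first. For fermions, Lemma 1(d) shows that (10) is singular only at the two edges of a single cone.

Part (iii) establishes the collapse observed in Ref. [3] and identifies its scaling function. For $1\ll\gamma\ll N$, both gases obey

$$\rho_\downarrow(x,t)\simeq\frac{1}{\pi\sqrt{(At)^2-x^2}},\qquad At=\frac43\,\frac{t}{\gamma t_F}.$$

When $\gamma$ is comparable to $N$, the profile also depends on $\beta$ and on the statistics.

Part (ii) shows that the exciton does not stay localized as $N\to\infty$. At fixed time, the probability of finding it in any fixed window tends to zero. The effect is hard to see numerically. At large $\gamma$ one has $g=1/(2\pi^2)$, so the blur is about $0.5$ interparticle spacings at $N=100$ and $0.6$ at $N=1000$. It has the same origin as the logarithmic diffusion of Ref. [14], namely zero-point density fluctuations.

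### 5.2 The shape of the front

We consider two settings with $N\to\infty$:

- fermions at any fixed $\gamma$;
- either gas with $\gamma\ge\gamma_1$ and $\gamma/N\to0$, where $\gamma_1$ is a sufficiently large constant.

In both, Lemma 1 shows that $v_N$ has a single critical point $P_*$ in $[0,\pi]$, a nondegenerate maximum. Define

$$v_1=v_N(P_*),\qquad \ell=\Big(\frac{|v_N''(P_*)|\,t}2\Big)^{1/3},\qquad w^2=\frac{g_N(P_*)\log N}{\ell^2},\qquad D=\frac{4\pi t}{L\ell}.$$

Let $\mathcal A_w$ be the convolution of $\mathrm{Ai}^2$ with a centred Gaussian of variance $w^2$, so that $\mathcal A_0=\mathrm{Ai}^2$.

**Theorem 3.** In either setting, suppose that $v_1t\le L/3$, that $w$ has a finite limit, and that $D$ has a limit in $[0,\infty]$. Denote the limits by the same letters. Then

$$\ell^2\rho_\downarrow(v_1t+\ell\zeta,t)\longrightarrow\begin{cases}\mathcal A_w(\zeta)&\text{for fermions},\\ \tfrac12\big[\mathcal A_w(\zeta)+\mathcal A_w(\zeta+D)\big]&\text{for bosons},\end{cases}$$

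when integrated against any continuous, compactly supported function of $\zeta$. If $D=\infty$, the second bosonic term is absent, and a separate front $\frac12\mathcal A_w$ sits at $x=(v_1-4\pi/L)t$.

The proof is in Appendix D. Airy fronts are familiar for free particles [15]. Here they occur in an interacting continuum gas, and emerge from the blur once $v_1t\gg(\log N)^{3/2}$.

### 5.3 Multiple light cones

By Lemma 1(a), every local maximum $v_1$ of $v_N$ at $P_*\in(0,\pi)$ has a partner at $P_*-2\pi$. The partner lies in the bosonic band but outside the fermionic one. Its velocity is

$$v_2=v_1-\frac{4\pi}{L}.\tag{11}$$

This identity is exact at finite $N$ and at every coupling. The second cone is a copy of the first in which the whole gas has been boosted by one momentum quantum per particle.

At strong coupling, for $\beta=3\gamma/(2\pi^2N)<1$, Lemma 1(b) gives to leading order

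$$\frac{v_2}{v_1}=1-\frac{2\pi\beta}{\sqrt{1-\beta^2}+\beta\arccos(-\beta)} .$$

For $N=100$ this equals $0.77$ at $\gamma=25$ and $0.24$ at $\gamma=100$. Reference [3] reports about $0.7$ and $0.2$.

Theorem 3 decides when the two fronts can be told apart. The splitting $D$ increases with time, so $D\le C\gamma N^{-1/3}$ whenever $v_1t\le L/3$. At $v_1t=L/3$ and $1\ll\gamma\ll N$, we have $v_1\simeq|v_N''(P_*)|\simeq A$, and hence

$$D\simeq\frac3\pi\Big(\frac29\Big)^{1/3}\frac{\gamma}{N^{1/3}} .$$

The strongly interacting Bose gas therefore has three regimes.

- For $\gamma\ll N^{1/3}$, which includes the thermodynamic limit at fixed coupling, the fronts coincide even on the scale of their own width.
- For $N^{1/3}\ll\gamma\ll N$, they separate into two Airy fronts of equal weight, although the ballistic profile still shows one cone.
- For $\gamma$ of order $N$ with $\beta<1$, the ballistic profile itself has two cones.

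The bosonic runs in the main text of Ref. [3] have $\gamma N^{-1/3}$ between about 5 and 22. The run with $N=500$ has $\gamma N^{-1/3}\approx6$. This explains why the second cone persisted there.

## 6. Discussion and conclusion

The minority density of the Yang–Gaudin exciton is governed by two functions, $v(P)$ and $g(P)$, both fixed by the linear equation (4). The first determines the light cone and its front. The second determines a blur that grows with the size of the gas. The secondary bosonic cone is a recoil effect of the finite ring, with threshold $\gamma\sim N^{1/3}$.

Our statements concern the density averaged over many interparticle spacings, and we have not treated the majority component. Theorems 1 and 2 and Eq. (11) hold for both gases at every repulsion. For bosons, Theorem 3 requires $\gamma\ge\gamma_1$, because only there have we shown that the velocity has a single maximum. Its proof applies unchanged at any fixed coupling for which $v$ has the property in Lemma 1(d).

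## Appendix A. The Bethe roots

### A.1 Uniform estimates

The Jacobian of the equations (1), multiplied by $2\pi$, is
$$G_{jl}=2\pi Z_\theta'(k_j)\delta_{jl}-\eta K(k_j-k_l).$$
It is symmetric, with nonpositive off-diagonal entries. Since $|\partial_k\delta_\theta|\le2/c$, its row sums $L-2\partial_k\delta_\theta(k_j)$ lie in $[L/2,3L/2]$.

Thus (1) is the stationarity condition of a uniformly convex function, as in Ref. [16], and has a unique solution. Moreover $G^{-1}$ has nonnegative entries and $\|G^{-1}\|_\infty\le2/L$.

Since $N/4\pi\le Z'_\theta\le CN$, consecutive roots are spaced by amounts of order $1/N$. Summing (1) shows that $P$ is bounded for bounded $\theta$, so the roots are bounded. With a dot denoting $d/d\theta$,

$$\sum_lG_{jl}\dot k_l=\frac2{\omega_\theta(k_j)\bar\omega_\theta(k_j)}.\tag{A.1}$$

Hence $N\dot k_j$ and $\dot P$ lie between positive constants.

Now fix a real $\theta_0$ and let $\theta$ be complex, with $|\theta-\theta_0|<\varepsilon$. Because $2/c$ ranges over a bounded interval, the phases in (1) are analytic and bounded on a fixed complex neighbourhood of the relevant real arguments. Writing $k=k(\theta_0)+z/L$ turns (1) into
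$$z=LG^{-1}\big[O(\varepsilon)+O(\|z\|_\infty^2/N)\big].$$
This is a contraction on $\|z\|_\infty\le C\varepsilon$, so the roots are analytic in $\theta$. On a fixed thin convex neighbourhood of an interval containing them,

$$k_j(\theta)-k_j(\theta_0)=O(\varepsilon/N),\quad Z_\theta-Z_{\theta_0}=O(\varepsilon),\quad Z_\theta=O(N),\quad \operatorname{Re}Z'_\theta\ge N/8\pi.\tag{A.2}$$

Cauchy's estimates bound all derivatives on smaller domains. In particular, $P$ can replace $\theta$ as the analytic parameter on a disc of fixed radius.

### A.2 Proof of Lemma 1

(a) Reflection gives the parity. Adding $2\pi/L$ to $\lambda$ and to every $k_j$, and $\pi$ to $\delta$, maps solutions of (1) to solutions. It sends $P$ to $P+2\pi$ and $E$ to $E+4\pi P/L+4\pi^2N/L^2$, and leaves $g_N$ unchanged. The bounds on $g_N$ follow from A.1.

(b) Rewrite (A.1) as
$$L\dot k_j=\frac2{\omega_\theta\bar\omega_\theta}+2\dot k_j\,\partial_k\delta_\theta-\eta\sum_mK(k_j-k_m)(\dot k_j-\dot k_m).$$
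This gives $L\dot k_j=2+O(1/\gamma)$. Substituting back,
$$L\dot k_j=b-(4\sigma/\gamma)\,k_j\sin2\theta+O(\gamma^{-2}),$$
where $b=2+O(1/\gamma)$ is independent of $j$. From (1),
$$\frac1N\sum_j(k_j-P/N)^2=\frac{\pi^2}3(1-N^{-2})+O(1/\gamma),\qquad P=2\theta-(1-\eta)\pi+O(1/\gamma).$$
Insert these into $v_N-2P/N=2\sum_j(k_j-P/N)\dot k_j/\dot P$, and note that $-\sigma\sin2\theta=\sin P+O(1/\gamma)$. This proves the expansion. It also holds for complex $\theta$, so it may be differentiated.

(c) The roots lie within $O(1/N)$ of those at $\theta=0$. By (A.2), along a subsequence, they fill an interval $[-k_0,k_0]$ with density $\rho=\lim Z_\theta'/N$. This density satisfies $2\pi\rho-\eta\int K\rho=1$ and $\int\rho=1$. The Neumann series shows that $\int\rho$ increases strictly with $k_0$, so the limit is unique.

In terms of $\Gamma_j=Z'_\theta(k_j)\dot k_j$, Eq. (A.1) is a Riemann-sum version of (4). The integral operator in (4) has norm less than one, so its solution is unique. This gives the formulas, and Vitali's theorem gives convergence of the derivatives. At $\theta=0$, $dv/d\theta$ is a nonzero multiple of $\langle k,(1-\eta K/2\pi)^{-1}k\rangle>0$, so $v$ is not constant.

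(d) Here $\Gamma\propto[(k-\lambda)^2+c^2/4]^{-1}$, and $0<P<\pi$ corresponds to $\lambda>0$. For $u\neq0$, the solutions of $v=2u$ are the zeros of
$$h(\lambda)=\operatorname{Im}\int_{-\pi}^{\pi}\frac{k-u}{k-z}\,dk,\qquad z=\lambda+ic/2.$$
Direct integration gives
$$h''(\lambda)=4\pi\operatorname{Im}\frac{uz-\pi^2}{(z^2-\pi^2)^2}.$$
This is a quartic polynomial in $\lambda$ divided by $|z^2-\pi^2|^4$, so it has at most four zeros. Both $h$ and $h'$ vanish at $\pm\infty$. By Rolle's theorem, $h$ has at most two zeros, counted with multiplicity.

Now $v>0$ for $\lambda>0$, and $v$ vanishes at $0$ and $\infty$. Since no positive value is taken more than twice, the only critical point is the maximum, and it is nondegenerate. The slope at $P=0$ is positive because $\int k^2(k^2+c^2/4)^{-2}dk>0$. The slope at $P=\pi$ is nonzero because $v\simeq4\pi^2/(3\lambda)$ at large $\lambda$. ∎

## Appendix B. Determinant formulas for the overlap

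Let $k_j,\lambda,P$ belong to $\theta$, and $p_j,\mu,\tilde P$ to a nearby $\tilde\theta\ne\theta$. Assume for now that both angles are real and that $\lambda,\mu$ are finite. We compute $S(\tilde\theta,\theta)=\langle\psi_{\tilde\theta}|\psi_\theta\rangle$.

We write $\doteq$ for equality up to a nonzero function of $\theta$ times a nonzero function of $\tilde\theta$. Such factors cancel in

$$\mathcal O^2=\frac{S(\tilde\theta,\theta)\,S(\theta,\tilde\theta)}{S(\theta,\theta)\,S(\tilde\theta,\tilde\theta)}.\tag{B.1}$$

Define

$$F_l=Z_\theta(p_l)-Z_\theta(k_l)=Z_\theta(p_l)-Z_{\tilde\theta}(p_l),\qquad \Pi=\prod_l\frac{\omega_\theta(p_l)}{\omega_\theta(k_l)},\qquad\bar\Pi=\prod_l\frac{\bar\omega_\theta(p_l)}{\bar\omega_\theta(k_l)},$$

$$\mathcal C=\prod_l\frac{1-e^{-2\pi iF_l}}{p_l-k_l}\ \prod_{l<m}\frac{(p_l-p_m)(k_l-k_m)}{(p_l-k_m)(k_l-p_m)}.\tag{B.2}$$

### B.1 The Fermi gas

By (2), $S$ is proportional to the determinant of the matrix

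$$\int_0^Le^{i(k_j-p_l)y}dy=\frac{c}{(p_l-\mu+ic/2)(k_j-\lambda-ic/2)}\Big(\frac{\lambda-\mu}{k_j-p_l}-1\Big),$$

bordered by the column $1/(p_l-\mu+ic/2)$, the row $1/(k_j-\lambda-ic/2)$ and a zero corner. Row operations with the border remove the $-1$. The entries of the inverse of the Cauchy matrix $[1/(k_j-p_l)]$ sum to $P-\tilde P$. Therefore
$$S\doteq(\lambda-\mu)^{N-1}(P-\tilde P)\det[1/(k_j-p_l)].$$
We also have $\lambda-\mu\doteq\sin(\tilde\theta-\theta)$ and
$$1-e^{-2\pi iF_l}=\frac{2i\sin(\tilde\theta-\theta)}{\bar\omega_\theta(p_l)\,\omega_{\tilde\theta}(p_l)}.$$
Cauchy's determinant formula now gives

$$S\doteq\mathcal C\,\bar\Pi\,\frac{\tilde P-P}{\sin(\tilde\theta-\theta)}.\tag{B.3}$$

### B.2 The Bose gas

Determinants for this matrix element are known [10]. We derive a form suited to uniform estimates, by viewing $\psi_\theta$ as a component of a non-nested Bethe vector. The auxiliary model, a gas coupled to a two-level site, resembles that of Ref. [17].

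Let $\mathsf T_0(u)$ be the Lieb–Liniger monodromy matrix [18], with vacuum eigenvalues $e^{\mp iuL/2}$. Its creation operators generate the wave function $\chi_u$, multiplied by a constant and by $\prod_ae^{-iu_aL/2}$. Attach a spin-$\frac12$ site by setting
$$\mathsf T(u)=\mathsf T_0(u)\,(u-\xi-ic\,\mathsf P),\qquad \xi=\lambda-ic/2,$$
where $\mathsf P$ exchanges the auxiliary space with the new site. The vacuum eigenvalues become
$$a(u)=e^{-iuL/2}(u-\xi-ic),\qquad d(u)=e^{iuL/2}(u-\xi).$$
The Bethe equations of this model are exactly (1). With $Q(u)=\prod(u-k_j)$, the transfer matrix eigenvalue is
$$\tau(u)=\frac{a(u)Q(u+ic)+d(u)Q(u-ic)}{Q(u)}.$$

We use three standard facts about the off-diagonal entries $\mathsf B,\mathsf C$ of $\mathsf T$.

1. By the two-site formula [18], the component of $\prod\mathsf B(k_j)|0\rangle$ with the new site down is proportional to (3). The component of $\langle0|\prod\mathsf C(u_a)$ with the site up is a constant times $\prod_ae^{iu_aL/2}(u_a-\xi-ic)\,\langle\chi_u|$.
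2. As in Ref. [19], $\mathsf C(\xi)=\sigma^+\operatorname{tr}\mathsf T(\xi)$, where $\sigma^+$ raises the new site.
3. Slavnov's theorem [20] states that, for Bethe roots $k$ and arbitrary $z_1,\dots,z_N$,
$$\langle0|\prod_l\mathsf C(z_l)\prod_j\mathsf B(k_j)|0\rangle=\mathrm{const}(k)\,\frac{\det[\partial\tau(z_l)/\partial k_j]}{\det[1/(z_l-k_j)]}.$$

For a polynomial $R$, set
$$(\mathcal TR)(z)=a(z)R(z+ic)+d(z)R(z-ic)-\tau(z)R(z).$$
Then $\partial\tau/\partial k_j=Q^{-1}\,\mathcal T(\partial Q/\partial k_j)$. The polynomials $\partial Q/\partial k_j$ form a basis of those of degree less than $N$, and a ratio of determinants does not depend on the basis. Taking $z=u\cup\{\xi\}$, the three facts give, for any basis $R_m$,

$$\langle\chi_u|\psi_\theta\rangle=\mathrm{const}(\theta)\prod_{a}\frac{e^{-iu_aL/2}}{u_a-\xi-ic}\cdot\frac{\det[(\mathcal TR_m)(z_l)]}{\det[R_m(z_l)]}.\tag{B.4}$$

Put $\tilde Q(u)=\prod(u-p_l)$ and choose $R_m(z)=\tilde Q(z)/[(z-p_m)\tilde Q'(p_m)]$. For $u=p\setminus p_l$, the denominator determinant in (B.4) is $R_l(\xi)$. Expanding $\langle\psi_{\tilde\theta}|$ by (3) gives

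$$S\doteq\frac{1}{\tilde Q(\xi+ic)\prod_md(p_m)}\sum_ld(p_l)\,\tilde Q(p_l-ic)\,\frac{\omega_\theta(p_l)}{\omega_{\tilde\theta}(p_l)}\,\det M^{(l)}.\tag{B.5}$$

Here $M_{lm}=(\mathcal TR_m)(p_l)$, and $M^{(l)}$ is $M$ with row $l$ replaced by $(\mathcal TR_m)(\xi)$. The Bethe equations for $k$ and $p$ imply

$$\tau(p_l)=d(p_l)\frac{Q(p_l-ic)}{Q(p_l)}\big(1-e^{-2\pi iF_l}\big),\qquad M_{lm}=-\tau(p_l)\frac{\tilde Q'(p_l)}{\tilde Q'(p_m)}\big(\delta_{lm}-W_l\mathcal K_{lm}\big),$$

where

$$i\mathcal K_{lm}=\frac1{p_l-p_m-ic}-\frac{s_\theta(p_l)/s_{\tilde\theta}(p_l)}{p_l-p_m+ic},$$

$$W_l=\frac{\tilde Q(p_l-ic)}{Q(p_l-ic)}\cdot\frac{i(p_l-k_l)}{1-e^{-2\pi iF_l}}\cdot\prod_{m\ne l}\frac{p_l-k_m}{p_l-p_m}.\tag{B.6}$$

Since $d(\xi)=0$, the entry $\tilde Q'(p_m)(\mathcal TR_m)(\xi)$ equals a function of $\theta$ times

$$r_m=\frac i{\sin\theta}\Big[\frac\Pi{\omega_\theta(p_m)}-\frac{\bar\Pi}{\bar\omega_\theta(p_m)}\Big].$$

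Set $b_l=W_l\,\omega_\theta(p_l)/\omega_{\tilde\theta}(p_l)$ and $W=\operatorname{diag}(W_l)$. Cramer's rule turns (B.5) into

$$S\doteq\mathcal C\,\Pi^{-1}\prod_{l,m}(p_l-k_m-ic)\;\mathcal R,\qquad \mathcal R=r^{T}\operatorname{adj}(1-W\mathcal K)\,b.\tag{B.7}$$

The cross-ratio (B.1) computed from (B.3) or (B.7) extends by continuity to $\tilde\theta=\theta$ and to infinite $\lambda$ or $\mu$.

## Appendix C. Proof of Proposition 1

The separation into a singular Cauchy factor and a smooth remainder follows Refs. [21]. We work on the polydisc $|\theta-\theta_0|,|\tilde\theta-\theta_0|<\varepsilon$, and shrink $\varepsilon$ finitely many times.

Call a factor *regular* if it is $\doteq e^{H}$, with $H$ analytic and $O(1)$. It suffices that its logarithm be analytic with $\partial_\theta\partial_{\tilde\theta}\log=O(1)$. It also suffices that the factor be analytic, bounded, and bounded away from zero at the centre.

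By (A.2), we may assume

$$|F_l|\le\tfrac14,\qquad p_l-k_l=O(1/N),\qquad F_l-F_m=O(|l-m|/N).\tag{C.1}$$

The divided difference $\Delta(u,u')=[Z_\theta(u)-Z_\theta(u')]/[N(u-u')]$ has real part bounded below. Hence $\log\Delta$ has bounded derivatives.

### C.1 The Cauchy factor

In (B.2), write
$$\frac{1-e^{-2\pi iF_l}}{p_l-k_l}=2\pi iN\,\Delta(p_l,k_l)\,e^{-i\pi F_l}\,\frac{\sin\pi F_l}{\pi F_l}.$$
Each $\Delta(p_l,k_l)$ varies by a factor $1+O(1/N)$ over the polydisc. Also $\partial_\theta\partial_{\tilde\theta}\sum_lF_l=O(1)$. The products of $\Delta(p_l,k_l)$ and of $e^{-i\pi F_l}$ are therefore regular.

In the double product, replace each difference $u-u'$ by $Z_\theta(u)-Z_\theta(u')$. This changes the logarithm of each factor by a mixed second difference of $\log\Delta$, which is $O(N^{-2})$. The total change is regular.

Put $n=l-m$, $x=F_l/n$ and $y=F_m/n$. The $(l,m)$ factor is now $(1+x-y)/[(1+x)(1-y)]$. Its logarithm equals
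$$-\tfrac12\log(1-x^2)-\tfrac12\log(1-y^2)+\big[\log(1+x-y)-\operatorname{artanh}x+\operatorname{artanh}y\big].$$
By (C.1), $x-y=O(1/N)$. The bracket is thus $O(N^{-2}+N^{-1}n^{-2})$, and its sum over $l<m$ is $O(1)$.

Euler's product reads
$$\log\frac{\sin\pi F_l}{\pi F_l}=\frac12\sum_{m\in\mathbb Z\setminus\{l\}}\log\Big(1-\frac{F_l^2}{(l-m)^2}\Big).$$
Its terms with $1\le m\le N$ cancel the first two terms above. What remains is
$$\frac12\sum_{l=1}^N\sum_{m\notin[1,N]}\log\Big(1-\frac{F_l^2}{(l-m)^2}\Big)=-\frac12\sum_{l=1}^NF_l^2\Big(\frac1l+\frac1{N+1-l}\Big)+O(1).$$
Using (C.1) once more,

$$\mathcal C=N^{-(F_1^2+F_N^2)/2}\times\text{regular}.\tag{C.2}$$

### C.2 The remaining factors

The products $\Pi$ and $\bar\Pi$ are regular, since each of their factors is $1+O(1/N)$. The quotient $(\tilde P-P)/\sin(\tilde\theta-\theta)$ is analytic and bounded, and equals $\dot P\ge C^{-1}$ at the centre. The double product in (B.7) has mixed logarithmic derivative $O(1)$. It remains to treat $\mathcal R$.

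*Upper bound.* The first factor in (B.6) is $O(1)$ and the second is $O(1/N)$. In the third, (C.1) and the bounds on $\Delta$ give
$$\frac{p_l-k_m}{p_l-p_m}=\Big(1+\frac{F_l}{l-m}\Big)\big(1+O(1/N)\big).$$
Therefore
$$|W_l|\le\frac CN\Big(\frac N{\min(l,N+1-l)}\Big)^{1/4},\qquad\sum_l|W_l|\le C.$$

The entries $\mathcal K_{lm}$ are bounded. The bracket in $r_m$ is analytic and bounded, and vanishes where $\sin\theta=0$. Hence $r_m$ is analytic and bounded too. Now
$$\mathcal R=\det(1-W\mathcal K+br^T)-\det(1-W\mathcal K).$$
Expand both determinants in principal minors. Hadamard's inequality bounds each by $\sum_nC^nn^{n/2}/n!$, so $\mathcal R=O(1)$.

*Lower bound at the centre.* There $W_l=1/(2\pi Z'_\theta(k_l))$, $b_l=W_l$ and $1-W\mathcal K=WG$. The vector $r$ is the right side of (A.1). Thus
$$\mathcal R=\dot P\det(1-W\mathcal K).$$
The matrix $\mathcal K_{lm}=K(k_l-k_m)$ is positive semidefinite, because $K$ has a positive Fourier transform. So $W\mathcal K$ has nonnegative eigenvalues, whose sum is bounded. They are at most its largest row sum, which is at most $4/(4+\gamma_0)<1$. Hence $\mathcal R\ge C^{-1}$ at the centre, and $\mathcal R$ is regular.

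### C.3 Conclusion

For both gases, $S\doteq N^{-(F_1^2+F_N^2)/2}\times\text{regular}$. Equation (B.1) gives
$$\mathcal O^2=\exp(-J\log N+H),$$
where $J$ is the average of $F_1^2+F_N^2$ over the exchange $\theta\leftrightarrow\tilde\theta$. Both $J$ and $H$ are analytic, bounded, symmetric, and zero on the diagonal.

At momenta $P\pm q/2$ they are therefore even in $q$, and Cauchy's estimates give $H=O(q^2)$. Since $F_l=\pm q\,Z'_\theta(k_l)\,dk_l/dP+O(q^2)$, they also give $J=g_N(P)q^2+O(q^4)$.

Finally, $\mathcal O$ is real, continuous, nonzero, and equal to $1$ at $q=0$. It is thus the positive square root. ∎

## Appendix D. Proof of Theorem 3

In both settings, $\gamma v_N$ has bounded derivatives and uniformly nondegenerate critical points, and its slope at $\pm P_m$ is bounded away from zero. The quantities $\ell^3$, $v_1t$ and $T$ are comparable and $O(N)$. Since $w$ is bounded, $\ell\to\infty$.

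Take $h$ as in (9), and regard $\rho_\downarrow$ as periodic. With $\kappa=q\ell$,

$$\int\ell^2\rho_\downarrow(v_1t+\ell\zeta,t)\,h(\zeta)\,d\zeta=\frac\ell L\sum_q\hat h(\kappa)\;\ell\,e^{-iqv_1t}\,\Phi(q,t).\tag{D.1}$$

The term $q=0$ is $O(\ell^2/L)=o(1)$. For the other terms, apply Theorem 1, with error $O(\ell^{-2})$. The resulting summand has second $P$-derivative $O(1+q^2T^2)$. The midpoint rule therefore replaces the sum by an integral with error
$$O(N^{-1}+q^2T^2/N^2)=O(N^{-1}+\ell^{-2}).$$
Both errors contribute $o(1)$ to (D.1). We may thus replace $\Phi$ by

$$\frac1{2P_m}\int_{|P|<P_m-|q|/2}e^{iqtv_N(P)}\,m(P)\,dP,\qquad m=\exp\Big[\frac{iq^3t\,v_N''}{24}-\frac{g_Nq^2\log N}2+O(\ell^{-2})\Big].$$

The amplitude $m$ has uniformly bounded derivatives. Apply stationary phase, with parameter $\Omega=|\kappa|\ell^2$. The remainder, including the end points, is $O(\Omega^{-1})$ for $\Omega\ge1$ and $O(\Omega^{-1/2})$ otherwise. It is therefore always $O(\Omega^{-3/4})$, and contributes $O(\ell^{-1/2})$ to (D.1).

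The maximum at $P_*$ contributes to $\ell e^{-iqv_1t}\Phi$ the amount

$$\frac\pi{P_m}\,\frac{e^{-i\kappa^3/12-w^2\kappa^2/2}}{2\sqrt{i\pi\kappa}}\,\big(1+O(\ell^{-2})\big).$$

Recall that $\int\mathrm{Ai}^2(\zeta)e^{p\zeta}d\zeta=e^{p^3/12}/(2\sqrt{\pi p})$ for $\operatorname{Re}p>0$. Letting $p\to i\kappa$ identifies the contribution as the Fourier transform of $(\pi/P_m)\mathcal A_w$. The singularity at $\kappa=0$ is integrable, so its sum in (D.1) converges to $(\pi/P_m)\int\mathcal A_wh$.

For bosons, Lemma 1(a) shows that the maximum at $P_*-2\pi$ gives the same term multiplied by $e^{-i\kappa D}$. For finite $D$, this produces $\frac12\mathcal A_w(\zeta+D)$.

The remaining critical points have velocity $u=-v_1$ or, for bosons, $u=-v_2$. If $D\to\infty$, include $u=v_2$ among them. Each gives a term $O(|\kappa|^{-1/2})$, smooth away from $\kappa=0$, multiplied by $e^{i\kappa(u-v_1)t/\ell}$.

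Cut out $|\kappa|<\varepsilon$ smoothly, at a cost $O(\sqrt\varepsilon)$. Poisson summation bounds the rest by a rapidly decreasing function of $\operatorname{dist}((u-v_1)t,L\mathbb Z)/\ell$. This ratio diverges, because $v_1t\le L/3$ and $\gamma/N\to0$. These terms therefore vanish. When $D\to\infty$, the same argument centred at $v_2t$ gives the second front.

This proves the theorem for test functions with compactly supported Fourier transform. That class is closed under multiplication by $e^{i\kappa\zeta}$. It also contains nonnegative functions that are positive on any given compact set. Lévy's continuity theorem, applied to the measures $h\,\ell^2\rho_\downarrow\,d\zeta$ with such $h$, extends the result to all continuous, compactly supported test functions. ∎
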